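# Monomial arrow removal and the finitistic dimension: the threshold is three relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ be an arrow of a bound quiver algebra $\Lambda$ which occurs in the relations only through $r$ paths $p_i\alpha q_i$, and let $\Gamma$ be obtained by removing $\alpha$. We show that for $r\le 3$ finiteness of the finitistic dimension passes from $\Gamma$ to $\Lambda$, with no condition on overlaps or on projective dimensions. For $r=4$ this fails over every field. For $r=1$ we find the optimal bound.

## 1. Introduction and main result

Green, Psaroudakis and Solberg [GPS] showed that an arrow occurring in no relation can be removed from a bound quiver algebra without affecting the finiteness of the finitistic dimension. Erdmann, Giatagantzidis, Psaroudakis and Solberg [EGPS] asked when an arrow that does occur in the relations can be removed. They treat an arrow $\alpha$ lying in exactly one relation, a path $p\alpha q$. They require the generating set to be *strict*: no path occurring in it divides $p$ or $q$, overlaps with $p$ from the right, or overlaps with $q$ from the left. Their main theorem is
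$$\operatorname{fin.dim}\Lambda\le \operatorname{fin.dim}\Lambda/\langle\alpha\rangle+2 .$$

Strictness forces the ideal $\langle\alpha\rangle$ to have projective dimension at most one on both sides. The more general reduction theorem of Giatagantzidis [Gi, Theorem A] also assumes that the ideal has finite projective dimension on at least one side. The finitistic dimension conjecture has since been disproved [O], so reduction statements can fail, and one may ask for their exact scope.

**Problem.** In how many monomial relations may an arrow occur, if its removal is to be a reduction technique without further hypotheses?

Let $\Lambda=kQ/I$ be a bound quiver algebra. We call a generating set of $I$ *$r$-fold $\alpha$-monomial* if it consists of relations avoiding $\alpha$ and of $r$ paths $p_1\alpha q_1,\dots,p_r\alpha q_r$, where all $p_i,q_i$ avoid $\alpha$. The single and the strict $\alpha$-monomial sets of [EGPS] are $1$-fold.

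**Main Theorem.** *Let $I$ have an $r$-fold $\alpha$-monomial generating set. Put $\Gamma=\Lambda/\langle\alpha\rangle$ and $d=\operatorname{fin.dim}\Gamma$.*

1. *If $r=1$, then*
$$\operatorname{fin.dim}\Lambda\le\max\{2d,\,d+1\},$$
*and this bound is attained for every $d\geq 0$. If the generating set is strict, then also $\operatorname{fin.dim}\Lambda\le\max\{d,2\}$.*
2. *If $r\le3$, then $d<\infty$ implies $\operatorname{fin.dim}\Lambda<\infty$. The same holds for every $r$ if the sum $\Lambda p_1+\dots+\Lambda p_r$ is direct.*
3. *Over every field there is an example with $r=4$, $d<\infty$ and $\operatorname{fin.dim}\Lambda=\infty$.*

In (1) and (2) the ideal $\langle\alpha\rangle$ may have infinite projective dimension on both sides. We give no explicit bound in (2), and we do not treat relations passing through $\alpha$ more than once.

The proof attaches to a projective resolution a complex of vector spaces with $r$ subspaces. For $r\le3$ the homotopy category of such complexes embeds in the derived category of a hereditary category. The summands in high degrees then split off and can be controlled. Four subspaces leave enough room to undo an obstruction to finite projective dimension.

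Part (3) builds on [O]. From there we take the passage from a finitely presented algebra to a trivial extension, through a Verdier quotient (Lemma 5.2 and Proposition 5.4). We reprove this in the form we need, starting from a different finitely presented algebra that works over any field. The Euler form argument in Lemma 3.1 is familiar from semistability [K].

Section 2 introduces the complexes of subspaces, and Section 3 proves a general finiteness criterion. Sections 4 and 5 prove the Main Theorem, except for the optimality in (1), which is among the examples of Section 6.

## 2. Monomial arrow removal and subspace configurations

The field $k$ is arbitrary. Unless stated otherwise, algebras and modules are finite-dimensional and modules are right modules. Paths are composed from left to right. Complexes are graded homologically, with $X[1]_n=X_{n-1}$, and $\operatorname{fib}(g)=\operatorname{cone}(g)[-1]$.

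We write $\sup X$ for the top degree of the homology of $X$. If $X$ is perfect, $\operatorname{pd}X$ is the top degree of its minimal projective resolution. Truncating this resolution in degree $\sup X$ gives, for any algebra,
$$\operatorname{fin.dim}=\sup\{\operatorname{pd}X-\sup X : X\neq0\text{ perfect}\}. \tag{2.1}$$
In Sections 2–4 we assume $d<\infty$.

### 2.1. Subspace configurations

Let $e$ and $f$ be the idempotents at the source and the target of $\alpha$. The shape of the relations shows that $\Gamma$ is a subalgebra of $\Lambda$, and that $\Lambda$ is the tensor algebra over $\Gamma$ of
$$M=(\Gamma e\otimes f\Gamma)\big/\textstyle\sum_i\Gamma p_i\otimes q_i\Gamma .$$
Hence $\langle\alpha\rangle\cong\Lambda\otimes_\Gamma M$, and $M^{\otimes_\Gamma n}=0$ for large $n$.

Let $\mathcal S_r$ be the category of *configurations* $X=(X^0;X^1,\dots,X^r)$, consisting of a vector space $X^0$ and $r$ subspaces. For $J\subseteq\{1,\dots,r\}$, let $k_J$ be the configuration with $X^0=k$ and with $X^i=k$ exactly for $i\in J$. Define additive functors $u\colon\operatorname{mod}\Gamma\to\mathcal S_r$ and $v\colon\mathcal S_r\to\operatorname{mod}\Gamma$ by
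$$uY=(Ye;Yp_1,\dots,Yp_r),\qquad vX=(X^0\otimes f\Gamma)\big/\textstyle\sum_iX^i\otimes q_i\Gamma .$$
Then $vu=-\otimes_\Gamma M$, so $\theta=uv$ is nilpotent. For a projective $\Lambda$-module $P$ there is a natural exact sequence, which splits over $\Gamma$:
$$0\to vuP\to P\to P\otimes_\Lambda\Gamma\to0. \tag{2.2}$$

Fix a subcategory $\mathcal S=\operatorname{add}G$ of $\mathcal S_r$ which contains $u\Lambda$ and is stable under $\theta$. We may take $G=u\Lambda$, because $\theta u\Lambda=u\langle\alpha\rangle$ is a summand of $u\Lambda$. For $r\le3$ we may also take $\mathcal S=\mathcal S_r$. Put $B=\operatorname{End}G$ and identify $\mathcal S$ with $\operatorname{proj}B$. An object of $K^b(\mathcal S)$ *lies in* a range of degrees if its minimal representative does.

For $X\in K^b(\mathcal S)$ choose a projective resolution $RX\to vX$ over $\Gamma$, and put
$$\Psi X=\operatorname{cone}(uRX\to\theta X).$$
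We may take $RX=X\otimes_BR$, where $R$ is a projective resolution of the $B$-$\Gamma$-bimodule $vG$. Thus $\Psi$ is the tensor product with a complex of $B$-bimodules, bounded below and projective on the right, which we also denote by $\Psi$. By (2.1):
$$\text{if $vX$ is perfect and $X$ lies in degrees $[a,b]$, then $\Psi X$ lies in degrees $[a,b+d+1]$.} \tag{2.3}$$

### 2.2. Splitting off the high degrees

Let $Y$ be a $\Lambda$-module of finite projective dimension, with minimal projective resolution $P$. Put $C=P\otimes_\Lambda\Gamma$ and $Z=uP$. Then $\operatorname{pd}_\Lambda Y=\operatorname{pd}_\Gamma C$, and (2.2) gives a triangle in $K^b(\operatorname{mod}\Gamma)$:
$$vZ\to P\to C\xrightarrow{\ \delta\ }vZ[1].$$

**Proposition 2.1.** *Let $Z\cong Z'\oplus Z''$, where $vZ''$ has homology only in positive degrees.*

1. *The complex $vZ''$ is perfect, and in $D^b(\Gamma)$ we have $C\cong C'\oplus vZ''[1]$ with a triangle $vZ'\to Y\to C'\to$.*
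2. *In $K^b(\mathcal S)$ we have $Z\cong F\oplus\Psi Z''$ with a triangle $\theta Z'\to F\to uC'\to$.*
3. *If $vZ$ is perfect, then $Y$ has a bounded projective resolution $R_Y$ over $\Gamma$, and there is a triangle $uR_Y\to Z\to\Psi Z\to$.*

*Proof.* For degree reasons every morphism $vZ''\to Y$ in $D^b(\Gamma)$ is zero. Hence $vZ''[1]$ is a summand of $C$, and so is perfect.

Let $\pi\colon R''\to vZ''$ be a bounded projective resolution. The composite $R''\to P$ is null-homotopic, so there is $g\colon R''[1]\to C$ with $\delta g=(0,\pi[1])$. The second component of $\delta$ factors as $\pi[1]g'$ with $g'\colon C\to R''[1]$, and then $g'g=1$. Therefore
$$C\cong C'\oplus R''[1],\qquad \delta=\delta'\oplus\pi[1],\qquad P\cong\operatorname{fib}\delta'\oplus\operatorname{cone}\pi$$
in $K^b(\operatorname{mod}\Gamma)$. Since $\operatorname{cone}\pi$ is acyclic, (1) follows. Applying $u$ gives (2).

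For (3), let $\pi\colon RZ\to vZ$ be a bounded projective resolution and write $\delta=\pi[1]g'$. The octahedral axiom gives a triangle $\operatorname{fib}g'\to P\to\operatorname{cone}\pi\to$. So $\operatorname{fib}g'$ is a projective resolution of $Y$, and we apply $u$. ∎

**Lemma 2.2.** *Suppose that $vX$ is perfect and $X\cong F\oplus\Psi X$. Then $\Psi^nX=0$ for some $n$, and $X\cong\bigoplus_{j<n}\Psi^jF$.*

*Proof.* Each $\Psi^{j+1}X$ is a summand of $\Psi^jX$. By the Krull–Schmidt property these objects stabilize at some $X_\infty\cong\Psi X_\infty$. Suppose that $X_\infty\ne0$, and let $a$ be its lowest degree. There is a triangle $\theta X_\infty\to X_\infty\to uRX_\infty[1]\to$ whose third term lies in degrees $>a$. Apply the powers of the nilpotent functor $\theta$. Descending induction shows that every $\theta^jX_\infty$ lies in degrees $>a$, which is absurd for $j=0$. ∎

## 3. Hereditary categories and the finitistic dimension

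In this section $\mathcal H$ is the module category of a hereditary algebra, or the category of coherent sheaves on a weighted projective line. See [GL], and [CK] for arbitrary fields. A subcategory $\mathcal W$ is *wide* if it is closed under kernels, cokernels and extensions. We put
$${}^\perp\mathcal W=\{E\in\mathcal H:\operatorname{Hom}(E,\mathcal W)=0=\operatorname{Ext}^1(E,\mathcal W)\}.$$

**Lemma 3.1.** *Let $\mathcal W_0\supseteq\mathcal W_1\supseteq\cdots$ be wide subcategories, each generated by a fixed wide subcategory $\mathcal J$ and one further object. Then the chain ${}^\perp\mathcal W_n$ stabilizes.*

*Proof.* Suppose first that some $\mathcal W_n$ is a length category. After discarding initial terms, we may assume that $\mathcal W_0$ is one, and that all $\mathcal W_n$ span the same subspace of the finite-dimensional space $K_0(\mathcal H)\otimes\mathbb Q$.

Let $\Sigma_n$ be the set of composition factors, taken in $\mathcal W_0$, of objects of $\mathcal W_n$. It consists of the composition factors of objects of $\mathcal J$ and finitely many others. So the chain $\Sigma_n$ stabilizes, and it suffices to prove ${}^\perp\mathcal W_n={}^\perp\Sigma_n$.

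Let $E\in{}^\perp\mathcal W_n$. The Euler form $\chi(E,-)$ vanishes on $\mathcal W_n$, hence on $\mathcal W_0$. Let $0\to N'\to N\to N''\to0$ be exact in $\mathcal W_0$, with $E\in{}^\perp N$. Then $\operatorname{Hom}(E,N')=0=\operatorname{Ext}^1(E,N'')$, and the vanishing of $\chi$ gives $E\in{}^\perp N'\cap{}^\perp N''$. Thus $E\in{}^\perp\Sigma_n$. The other inclusion is clear.

Now suppose that no $\mathcal W_n$ is a length category. Then we are dealing with sheaves, and each $\mathcal W_n$ contains a nonzero vector bundle. Call an indecomposable torsion sheaf *short* if its length is smaller than the weight of its support. There are finitely many short sheaves. If an indecomposable torsion sheaf $T$ is not short, then $\operatorname{Hom}(V,T)\ne0\ne\operatorname{Ext}^1(T,V)$ for every nonzero bundle $V$. So it suffices to show that ${}^\perp\mathcal W_n$ contains no nonzero bundle.

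If it contained one, all torsion sheaves in $\mathcal W_n$ would be sums of short ones. The torsion quotients of any $N\in\mathcal W_n$ that lie in $\mathcal W_n$ would then have bounded length. The rank stabilizes along a descending chain of subobjects, so $\mathcal W_n$ would be artinian. It is also noetherian, a contradiction. ∎

For the rest of the section assume that a tilting complex induces an equivalence $D^b(B^{\mathrm{op}})\simeq D^b(\mathcal H)$.

Then there is an $\ell$ such that every indecomposable $X\in K^b(\mathcal S)$ lies in an interval of length $\ell$. Indeed, if $a\le b$ are the extreme degrees of $X$, then $\operatorname{Hom}(G[a],X)\neq0\ne\operatorname{Hom}(X,G[b])$. On the other hand, $\operatorname{Hom}_B(X,B)$ is a shift of an object of $\mathcal H$, and this bounds $b-a$.

Let $\mathcal G$ be the class of those $X\in K^b(\mathcal S)$ such that $v\Psi^jX$ is perfect for all $j\ge0$ and $\Psi^nX=0$ for some $n$. It is closed under summands, shifts and $\Psi$.

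**Proposition 3.2.** *There is an $n_0$ such that $\Psi^{n_0}X=0$ for all $X\in\mathcal G$.*

*Proof.* Regard objects $N$ of $\mathcal H$ as complexes of left $B$-modules. Write $X\perp N$ if $X\otimes_BN=0$ in $D(k)$. Equivalently, all homology objects in $\mathcal H$ of $\operatorname{Hom}_B(X,B)$ belong to ${}^\perp N$. The objects $N$ with $X\perp N$ for all $X\in\mathcal G$ form a wide subcategory $\mathcal J$.

Since $\mathcal H$ is hereditary, $\Psi\otimes_BN\cong\bigoplus_jN_j[j]$ with $N_j\in\mathcal H$. (In any fixed range of degrees one may compute this with a long brutal truncation of $\Psi$.) Call the $N_j$ the *components* of $N$. Then $\Psi X\perp N$ if and only if $X\perp N_j$ for all $j$. In particular, the components of objects of $\mathcal J$ lie in $\mathcal J$.

Almost all components of any $N$ lie in $\mathcal J$. To see this, let $X\in\mathcal G$ be indecomposable, shifted so as to lie in degrees $[0,\ell]$. By (2.3), the homology of
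$$\Psi X\otimes_BN\cong\textstyle\bigoplus_j(X\otimes_BN_j)[j]$$
lies in a bounded range independent of $X$. The homology of $X\otimes_BN_j$ lies in a bounded range independent of $X$ and $j$. Hence $X\perp N_j$ once $|j|$ exceeds a bound independent of $X$.

Put $\mathcal W_0=\mathcal H$. Let $\mathcal W_{n+1}$ be the wide subcategory generated by $\mathcal J$ and the components of all objects of $\mathcal W_n$. By induction this chain is descending.

The objects whose components lie in a given wide subcategory form a wide subcategory. So if $\mathcal W_n$ is generated by $\mathcal J$ and $N$, then $\mathcal W_{n+1}$ is generated by $\mathcal J$ and finitely many components of $N$. As $\mathcal W_0$ is generated by one object, Lemma 3.1 applies.

Finally, for $X\in\mathcal G$ we have $X\perp\mathcal W_{n+1}$ if and only if $\Psi X\perp\mathcal W_n$. Thus $X\perp\mathcal W_n$ if and only if $\Psi^nX=0$, and the claim follows. ∎

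**Theorem 3.3.** *Under the assumption above, $\operatorname{fin.dim}\Lambda<\infty$.*

*Proof.* Let $Y$, $C$ and $Z$ be as in Subsection 2.2. Let $Z''$ be the sum of the indecomposable summands of $Z$ that lie in positive degrees. Its complement $Z'$ lies in degrees $\le\ell$. In Proposition 2.1 we have $\sup C'\le\ell+1$. Hence $\operatorname{pd}C'\le\ell+1+d$, and $F$ lies in degrees $\le\ell+1+d$.

The summand $\Psi Z''$ of $Z$ lies in positive degrees. Therefore $Z''\cong F''\oplus\Psi Z''$ for a summand $F''$ of $F$. By Lemma 2.2 and Proposition 3.2, $Z''\cong\bigoplus_{j<n_0}\Psi^jF''$. By (2.3) this lies in degrees $\le\ell+n_0(d+1)$. As $C\cong C'\oplus vZ''[1]$, we obtain
$$\operatorname{pd}Y\le\ell+(n_0+1)(d+1).\qquad∎$$

## 4. Proof of Main Theorem: at most three relations

### 4.1. One relation

Let $r=1$ and $\mathcal S=\mathcal S_1$, and write $p\alpha q$ for the relation. Here $B$ is hereditary of type $A_2$. The indecomposables of $K^b(\mathcal S)$ are the shifts of $k_\varnothing$, $k_{\{1\}}$ and $L=\operatorname{cone}(k_\varnothing\to k_{\{1\}})$. The functor $v$ sends these three to $f\Gamma$, $f\Gamma/q\Gamma$ and $q\Gamma[1]$.

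The ambient complex of $Z$ is $Pe$, which has homology only in degree $0$. Hence $Z=Z'\oplus Z''$, where $Z'$ lies in degree $0$ and $Z''$ is a sum of objects $L[j]$ with $j\ge0$. Proposition 2.1 applies. It gives $\sup C'\le1$, so $\operatorname{pd}C'\le d+1$.

**Theorem 4.1.** *If $q\Gamma$ is zero or has infinite projective dimension, then $\operatorname{fin.dim}\Lambda\le d+1$. Otherwise*
$$\operatorname{fin.dim}\Lambda\le d+1+\operatorname{pd}q\Gamma\le\max\{2d,d+1\}.$$
*If $\Lambda p$ and $q\Gamma$ are projective, then $\operatorname{fin.dim}\Lambda\le\max\{d,2\}$.*

*Proof.* If $vZ''$ is acyclic, then $\operatorname{pd}Y=\operatorname{pd}C'\le d+1$. Assume that it is not. Then $q\Gamma\neq0$ has finite projective dimension, so $v$ takes all of $K^b(\mathcal S)$ to perfect complexes.

The ambient complex of $\Psi L$ is acyclic, so $\Psi L$ is a sum of shifts of $L$. Hence $\Psi Z''$ is a summand of $Z''$. Lemma 2.2 now forces $\Psi L=0$. Also $\Psi k_\varnothing=0$, because $f\Gamma$ is projective. So $\Psi$ vanishes.

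By Proposition 2.1(3), $Z\cong uR_Y$ lies in degrees $\le d$. Every summand $L[j]$ of $Z$ therefore has $j+1\le d$, and it contributes $q\Gamma[j+2]$ to $C$. This gives $\operatorname{pd}Y\le d+1+\operatorname{pd}q\Gamma$. Since $\operatorname{pd}f\Gamma/q\Gamma\le d$, we have $\operatorname{pd}q\Gamma\le\max\{d-1,0\}$.

Finally let $\Lambda p$ and $q\Gamma$ be projective. Then $Pp=P\otimes_\Lambda\Lambda p$ has homology only in degree $0$, so only $j=0$ occurs and $\operatorname{pd}vZ''[1]\le2$. Moreover $\operatorname{pd}vZ'\le1$. The triangle $vZ'\to Y\to C'\to$ shows that $Y$ is perfect over $\Gamma$ and that $\operatorname{pd}C'\le\max\{d,2\}$. ∎

For a strict generating set, $\Lambda p$ and $q\Gamma$ are projective by [EGPS, Lemmas 2.14 and 4.1]. Together with Example 6.1, this proves part (1) of the Main Theorem.

### 4.2. Three relations

The indecomposables of $\mathcal S_3$ are the eight objects $k_J$ and the plane $\Pi$ with three distinct lines. We compare them with sheaves through a poset. Related equivalences between posets and canonical algebras appear in [L].

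**Proposition 4.2.** *The category $K^b(\mathcal S_3)$ is equivalent, by tilting, to the bounded derived category of the weighted projective line $\mathbb X$ of type $(3,3,4)$.*

*Proof.* Let $\mathcal P$ be the poset of subsets of $\{1,2,3\}$ with a new least element adjoined. We exhibit in both categories a tilting object with summands indexed by $\mathcal P$. In both cases $\operatorname{Hom}(T_a,T_b)$ is $k$ for $a\le b$ and $0$ otherwise, and composites of nonzero maps are nonzero. After normalizing by the maps from the least element, both endomorphism algebras are the incidence algebra of $\mathcal P$, which proves the claim.

In $K^b(\mathcal S_3)$ put $\Pi'=\operatorname{fib}(\bigoplus_ik_{\{i\}}\to\Pi)$. This is a mutation of $\Pi$, hence exceptional. Take
$$k_\varnothing\ <\ \Pi'\ <\ k_J\quad(J\ne\varnothing).$$
These objects generate. For $J\neq\varnothing$ the restriction $\operatorname{Hom}(\Pi,k_J)\to\bigoplus_{i\in J}k$ is injective, with one-dimensional cokernel, and its image contains no coordinate vector. The map $k^3\to k^2$ that computes the morphisms from $k_\varnothing$ to $\Pi'$ is surjective, and its kernel is spanned by a vector with nonzero coordinates. There are no morphisms of any degree from $k_J$ to $\Pi'$ for $J\neq\varnothing$, nor from $\Pi'$ to $k_\varnothing$. This gives the required properties.

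On $\mathbb X$ let $\vec x,\vec y,\vec z$ generate the Picard group, with $3\vec x=3\vec y=4\vec z$ and degrees $4,4,3$. The dualizing element $\vec\omega$ has degree $1$. For $i\in\mathbb Z/3$ put
$$A_i=\mathcal O(i(\vec x-\vec y)),\qquad A_i'=A_i(\vec x).$$
Put $S_j=\mathcal O(j\vec z)/\mathcal O((j-1)\vec z)$ for $j\in\mathbb Z/4$, so that $\tau S_j=S_{j-1}$. Let $T=\mathcal O(2\vec z)/\mathcal O$, which has socle $S_1$ and top $S_2$. Take
$$S_1[-1]\ <\ T[-1]\ <\ A_i\ <\ A'_i,\,A'_{i-1}\ <\ S_0 .$$

The difference of two of the six line bundles has degree at most $4$ and $\vec z$-coefficient $0$. It is effective only if it is $0$, $\vec x$ or $\vec y$. Adding $\vec\omega$ gives degree at most $5$ and $\vec z$-coefficient $3$, which is never effective. So the six line bundles have the required morphisms and no extensions.

Each of them maps to $S_0$ and to no other $S_j$. By Serre duality, each receives one-dimensional morphism spaces from $S_1[-1]$ and $T[-1]$, and nothing from any shift of $S_0$. Among $S_0,S_1,T$ the only morphisms other than scalars come from $S_1\subset T$ and from $\operatorname{Ext}^1(T,S_0)\cong\operatorname{Ext}^1(S_1,S_0)=k$. Composites are nonzero, because $\operatorname{Ext}^1$ is right exact in both variables and the maps $A_i\to A'_j$ are invertible at the point of weight $4$.

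The cokernels of the maps $A_i\to A'_j$ are all the simple sheaves at the two points of weight $3$. With $\mathcal O,S_0,S_1,S_2$ they generate the canonical tilting bundle. ∎

*Proof of part (2) of the Main Theorem.* If $r\le3$, put $p_i=q_i=0$ for $r<i\le3$ and take $\mathcal S=\mathcal S_3$. Passing to annihilators is a duality of $\mathcal S_3$, so $B$ is Morita equivalent to $B^{\mathrm{op}}$. Apply Proposition 4.2 and Theorem 3.3.

If $\sum\Lambda p_i$ is direct, then $G=u\Lambda$ is a sum of copies of $k_\varnothing$ and the $k_{\{i\}}$. So $B$ is hereditary, and Theorem 3.3 applies again. ∎

## 5. Proof of Main Theorem: four relations

We construct an algebra $A$ with arbitrarily long finite resolutions and attach two bimodules to it. The first prevents long resolutions from terminating. The second cancels the first in a singularity category, and it is produced by one arrow with four relations.

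The notation of Sections 3 and 4 is not retained. An algebra is *elementary* if it is a bound quiver algebra.

### 5.1. Trivial extensions

The first lemma is standard; compare [MY].

**Lemma 5.1.** *Let $\Lambda=D\ltimes X$. Given a perfect $D$-complex $C$ and a morphism $\gamma\colon C\to C\otimes^{\mathbf L}_DX[1]$, there is a perfect $\Lambda$-complex $P$ with*
$$P\otimes^{\mathbf L}_\Lambda D\cong C,\qquad P|_D\cong\operatorname{fib}\gamma,\qquad\operatorname{pd}P=\operatorname{pd}C.$$
*Every perfect $\Lambda$-complex arises in this way.*

*Proof.* Take $C$ minimal. Since $X^2=0$, the $\Lambda$-linear differentials on $C\otimes_D\Lambda=C\oplus(C\otimes_DX)$ which lift that of $C$ correspond to chain maps $\gamma$. They are minimal because $X\subseteq\operatorname{rad}\Lambda$. ∎

**Lemma 5.2** (after [O]). *Let $D_1$ be elementary of finite global dimension, and let $\Theta$ be a bounded complex of $D_1$-$D_2$-bimodules. There are an elementary algebra $D'$ of finite global dimension, a $D_1$-$D'$-bimodule $X_1$ which is free on the left, a $D'$-$D_2$-bimodule $X_2$, and $s\ge0$, such that $X_1\otimes^{\mathbf L}_{D'}X_2\cong\Theta[s]$.*

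*Proof.* Let $\Theta[s]$ have its terms in degrees $[0,l]$. Let $L$ be the path algebra of $0\to1\to\dots\to l$ modulo paths of length two. Left $L$-modules are complexes in degrees $[0,l]$. The simple right module $S_0$ has the resolution $e_lL\to\dots\to e_0L$, so $S_0\otimes^{\mathbf L}_L-$ recovers the complex. Take $D'=D_1\otimes L$, $X_1=D_1\otimes S_0$ and $X_2=\Theta[s]$. ∎

### 5.2. An algebra with long resolutions

Put $\pi(t)=t^2+t$. Let $R$ be the infinite-dimensional algebra with generators $h,g,x,y$ and relations
$$hg=gh=xy,\qquad h^2g=h,\qquad\pi(h)x=xh,\qquad y\pi(h)=hy .$$
Then $\varepsilon=hg$ is an idempotent, and $\varepsilon h=h=h\varepsilon$.

**Lemma 5.3.** *There is a unital homomorphism $\varphi\colon R\to\varepsilon R\varepsilon$ with*
$$h\mapsto\pi(h),\qquad g\mapsto\varepsilon xgy\varepsilon,\qquad x\mapsto\varepsilon x\varepsilon,\qquad y\mapsto\varepsilon y\varepsilon .$$
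*Let $\Phi V$ be $V\varepsilon$, with $R$ acting through $\varphi$. For each $n\geq1$ there is a finite-dimensional $R$-module $V_n$ with $\Phi^{n-1}V_n\neq0=\Phi^nV_n$.*

*Proof.* The products $\varphi(h)\varphi(g)$, $\varphi(g)\varphi(h)$ and $\varphi(x)\varphi(y)$ all equal $\varepsilon x\varepsilon y\varepsilon$. Next,
$$\pi(h)\,\varepsilon x\varepsilon y\varepsilon=\varepsilon xhy\varepsilon=\varepsilon\pi(h)xy\varepsilon=\pi(h).$$
The last two relations are preserved because $\pi(\pi(h))x=x\pi(h)$ and $y\pi(\pi(h))=\pi(h)y$.

In an algebraic closure of $k$ choose $a_0=0$, $a_1=-1$, and $a_{i+1}$ with $\pi(a_{i+1})=a_i$. Then $a_i\ne0$ for $i>0$. Let $V_n$ have basis $b_0,\dots,b_{n-1}$ over the finite extension $k(a_0,\dots,a_{n-1})$. Put $b_{-1}=b_n=0$ and
$$b_ih=a_ib_i,\qquad b_ix=b_{i-1},\qquad b_iy=b_{i+1},\qquad b_0g=0,\qquad b_ig=a_i^{-1}b_i\ \ (i>0).$$
The relations hold. The space $V_n\varepsilon$ has basis $b_1,\dots,b_{n-1}$, and $R$ acts on it through $\varphi$ by the same formulas with the indices lowered by one. ∎

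By adjoining generators, present $R$ with generators $x_1,\dots,x_t$ and relations of degree at most two. As in [NRS, O], let $B$ have vertices $0,1,2$ and arrows $z,x_1,\dots,x_t$ from $0$ to $1$ and from $1$ to $2$. Its relations are $zx_i=x_iz$ and the relations of $R$, made homogeneous of degree two by means of $z$. Then $\operatorname{gl.dim}B\le2$. An $R$-module $V$ gives a $B$-module $\widetilde V$, with $V$ at each vertex and $z$ acting as the identity.

Let $\mathcal T=D^b(B^{\mathrm{op}})$. Let $\mathcal N$ consist of the objects killed by $\widetilde V\otimes^{\mathbf L}_B-$ for all finite-dimensional $V$. Let $\mathcal Q$ be the idempotent completion [BS] of $\mathcal T/\mathcal N$.

**Proposition 5.4.** *There is a bounded complex $\Theta$ of $B$-bimodules such that*
$$\widetilde V\otimes^{\mathbf L}_B\Theta\cong\widetilde{\Phi V}\oplus\widetilde{\Phi V}[3]$$
*for all finite-dimensional $V$. There is also a morphism $\sigma_0\colon B\oplus B[3]\to\Theta$ in $\mathcal T$ which is a split epimorphism in $\mathcal Q$.*

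*Proof.* In $\mathcal Q$ the arrows $z$ are invertible and identify the three objects $Be_i$. The relations of $B$ then give a right action of $R$ on $Be_0$. Let $G$ be the image of $\varepsilon$, with $R$ acting through $\varphi$. The object $G\oplus G[3]$ has class zero in $K_0(\mathcal Q)$. By [T, Theorem 2.1] it is isomorphic to an object of $\mathcal T/\mathcal N$.

Finitely many morphisms of $\mathcal T/\mathcal N$ with a common target can be realized in $\mathcal T$, and finitely many equations between them made true in $\mathcal T$, after replacing the target along a morphism with cone in $\mathcal N$. Do this for $i=0,1,2$ in turn. We obtain objects $G_i\in\mathcal T$ isomorphic to $G\oplus G[3]$ in $\mathcal Q$, together with the following morphisms in $\mathcal T$:

- morphisms $Be_i\oplus Be_i[3]\to G_i$ representing the projections;
- morphisms $G_0\to G_1$ and $G_1\to G_2$, one for each arrow, which represent $1$ and the $\varphi(x_j)$ and satisfy the relations of $B$.

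Represent the $G_i$ by complexes of projectives and the arrows by chain maps. Choose null-homotopies for a basis of the relations. This makes $\bigoplus G_i$ a dg $B$-$\widehat B$-bimodule, where $\widehat B$ is the dg path algebra with one extra arrow $0\to2$ of degree one for each relation in the basis. There are no paths of length three, so $\widehat B\to B$ is a quasi-isomorphism.

Put $\Theta=(\bigoplus G_i)\otimes^{\mathbf L}_{\widehat B}B$. Then $\Theta e_i\cong G_i$, compatibly with the arrows. Hence $\widetilde V\otimes^{\mathbf L}_B\Theta$ has homology $\widetilde{\Phi V}$ in degrees $0$ and $3$, and no other homology. It splits because $\operatorname{Ext}^4_B=0$. The first family of morphisms gives $\sigma_0$. ∎

**Proposition 5.5.** *There are an elementary algebra $A$, modules $Y_n$ with $n-1\le\operatorname{pd}Y_n<\infty$, and morphisms in $D^b(A^{\mathrm{op}})$*
$$W\xrightarrow{c}W_1\xrightarrow{\rho}W_2,\qquad\sigma\colon W[1]^2\to W_1,\qquad w\colon W[1]^2\to W_2,$$
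*with the following properties.*

- (a) *$W$ and $A$ generate $D^b(A^{\mathrm{op}})$ as a thick subcategory.*
- (b) *The fibre of $c$ is perfect.*
- (c) *After applying any $Y_n\otimes^{\mathbf L}_A-$, the map $w$ is invertible and $\sigma w^{-1}\rho=1$.*

*Proof.* By Lemma 5.2 write $\Theta[s]\cong X_1\otimes^{\mathbf L}_{B'}X_2$. Put $D=B\times B'$, $X=X_1\oplus X_2$ and $A=D\ltimes X$.

The sum $C_n=\bigoplus_{j\geq0}\widetilde V_n\otimes^{\mathbf L}_DX^{\otimes^{\mathbf L}j}[j]$ is finite, and $\sup C_n\ge n-1$. The projection $C_n\to C_n\otimes^{\mathbf L}_DX[1]$ has fibre $\widetilde V_n$. Lemma 5.1 gives a module $Y_n$ with $Y_n\otimes^{\mathbf L}_AD\cong C_n$ and with the stated projective dimension.

Regard left $D$-complexes as left $A$-complexes through $A\to D$. The $B$-component of $C_n$ is a sum of shifts of modules $\widetilde V$. So the restriction of $Y_n\otimes^{\mathbf L}_A-$ to $\mathcal T$ factors through $\mathcal Q$.

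For $K\in D^b(D^{\mathrm{op}})$ there is a triangle $X\otimes^{\mathbf L}_DK\to A\otimes^{\mathbf L}_DK\to K\to$ with perfect middle term. It shows that $B$ and $A$ generate $D^b(A^{\mathrm{op}})$. Applied twice, it gives $c_0\colon B\to\Theta[m]$ with perfect fibre, where $m=s+2$. Put
$$W=\bigoplus_{j=0}^{m+2}B[j],\qquad W_1=\Theta[m]\oplus\bigoplus_{j=1}^{m+2}B[j],\qquad c=c_0\oplus1 .$$
On the first copy of $W[1]$, let $\sigma$ be the projection onto $\bigoplus_{j=1}^{m+2}B[j]$. On the second, let it be the projection onto $B[m]\oplus B[m+3]$ followed by $\sigma_0[m]$. Then $\sigma$ has a section in $\mathcal T/\mathcal N$. Write this section as a fraction $w^{-1}\rho$. ∎

### 5.3. Two complementary bimodules

Let $\Xi$ be the radical square zero algebra with vertices $1,2$, two loops at $1$, and arrows $1\to2$ and $2\to1$. Let $S,S'$ be the simple modules at $1,2$. The projective cover of $S$ defines a morphism with projective fibre
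$$(\eta_1,\eta_2,\beta)\colon S\to S[1]^2\oplus S'[1].$$
Let $\eta\colon W\otimes S\to W[1]^2\otimes S$ be induced by $(\eta_1,\eta_2)$. We write $c$ for $c\otimes1$, $\beta$ for $1\otimes\beta$, and so on. Define complexes of $A$-$\Xi$-bimodules
$$M_0=\operatorname{fib}\big(\rho c-w\eta\colon W\otimes S\to W_2\otimes S\big),$$
$$N_0=\operatorname{fib}\big((c-\sigma\eta,\ \beta)\colon W\otimes S\to(W_1\otimes S)\oplus(W\otimes S'[1])\big).$$

**Lemma 5.6.** *There is an integer $b$ with the following properties.*

1. *For every $A$-module $Y$ and $j>b$, we have $H_j(Y\otimes^{\mathbf L}_AN_0)\cong H_j(Y\otimes^{\mathbf L}_AW)\otimes S'$.*
2. *For every $n$ there is a morphism from a perfect $\Xi$-complex to $Y_n\otimes^{\mathbf L}_A(M_0\oplus N_0)$ whose cone has $\sup\le b$.*

*Proof.* Put $T=Y\otimes^{\mathbf L}_AW$ and $T_1=Y\otimes^{\mathbf L}_AW_1$, viewed as graded vector spaces. Consider $f_0=c-\sigma\eta\colon T\otimes S\to T_1\otimes S$. The map $\eta$ is zero on homology. By (b), $c$ is bijective on homology above a degree independent of $Y$. Hence $\sup\operatorname{fib}f_0\le b$ for a fixed $b$. The triangle
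$$T\otimes S'\to Y\otimes^{\mathbf L}_AN_0\to\operatorname{fib}f_0\to$$
gives (1).

Now let $Y=Y_n$, and put $\lambda=w^{-1}\rho c\colon T\to T[1]^2$. By (c) we have $T[1]^2\cong T_1\oplus\ker\sigma$, with first projection $\sigma$, and $\sigma\lambda=c$. So $\lambda-\eta$ has components $(f_0,f_1)$ for some $f_1$. Thus
$$Y\otimes^{\mathbf L}_AM_0\cong\operatorname{fib}(f_0,f_1),\qquad Y\otimes^{\mathbf L}_AN_0\cong\operatorname{fib}(f_0,\beta).$$
For any three morphisms with a common source there is a triangle
$$\operatorname{fib}(f_0,f_1,\beta)\to\operatorname{fib}(f_0,f_1)\oplus\operatorname{fib}(f_0,\beta)\to\operatorname{fib}f_0\to .$$
It remains to see that the first term, which is the fibre of $(\lambda-\eta,\beta)$, is perfect.

Decompose the source and target according to the finitely many degrees of $T$. The map $\lambda$ sends the degree $j$ part of $T$ to two copies of the degree $j-1$ part. So $(\lambda-\eta,\beta)$ is triangular, with diagonal entries given by $(-\eta,\beta)$. These are invertible in the singularity category of $\Xi$, and (2) follows. ∎

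### 5.4. Passing through four subspaces

For $\mathbf U,\mathbf V\in\mathcal S_4$ put
$$\kappa(\mathbf U,\mathbf V)=\ker\Big(\bigoplus_{i=1}^4\mathbf U^i\otimes\mathbf V^i\to\mathbf U^0\otimes\mathbf V^0\Big).$$

**Lemma 5.7.** *There are an elementary algebra $E$ with $\operatorname{gl.dim}E\le2$, a configuration $\mathbf X^\flat$ of left $E$-modules and a configuration $\mathbf X$ of right $E$-modules, such that $\kappa(\mathbf X^\flat,\mathbf X)\cong E$ as bimodules. Moreover $M_0\cong U\otimes^{\mathbf L}_EV$ for some $U\in D^b(A^{\mathrm{op}}\otimes E)$ and $V\in D^b(E^{\mathrm{op}}\otimes\Xi)$.*

*Proof.* The weighted projective line of type $(2,2,2)$ has a tilting bundle whose endomorphism algebra is that of the four subspace quiver [GL]. Line bundles of large degree correspond to indecomposable representations which are neither projective nor simple injective. Such a representation is a configuration. Any three of its subspaces span, since otherwise it would map nontrivially to a projective $k_{\{i\}}$.

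Let $\mathbf X$ be the sum of the configurations corresponding to
$$\mathcal O\big(N\vec c+j(\vec x_1+\vec x_2+\vec c)\big),\qquad j=0,1,2,$$
for large $N$, and put $E=(\operatorname{End}\mathbf X)^{\mathrm{op}}$. Let $\mathbf X^\flat$ have as ambient space the dual of $\ker(\bigoplus\mathbf X^i\to\mathbf X^0)$, and as subspaces the duals of the $\mathbf X^i$. These embed because any three of the $\mathbf X^i$ span. An element of $\kappa(\mathbf X^\flat,\mathbf X)$ is a family of maps $\mathbf X^i\to\mathbf X^i$ which extends to $\mathbf X^0$. Hence $\kappa(\mathbf X^\flat,\mathbf X)\cong E$.

The algebra $E$ is directed, with three indecomposable projectives $\Pi_0,\Pi_1,\Pi_2$. The composition map
$$\operatorname{Hom}(\Pi_1,\Pi_2)\otimes\operatorname{Hom}(\Pi_0,\Pi_1)\to\operatorname{Hom}(\Pi_0,\Pi_2)$$
is the multiplication of two copies of $x_1x_2\langle x_1^2,x_2^2\rangle$ into the quartic forms in $x_1^2,x_2^2$. Its kernel has dimension $1$ and its cokernel has dimension $2$. Put
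$$P_1=\Pi_0,\qquad P_2=\operatorname{cone}(\operatorname{Hom}(\Pi_1,\Pi_2)\otimes\Pi_1\to\Pi_2).$$
These form an exceptional pair. The graded space $\mathcal K=\operatorname{RHom}(P_1,P_2)$ has a basis $\xi_0\colon P_1\to P_2[-1]$ and $\xi_1,\xi_2\colon P_1\to P_2$.

Let $\tau\colon\mathcal K\otimes S\to S[1]$ have the components $1,\eta_1,\eta_2$ on $\xi_0,\xi_1,\xi_2$. With $P_i^\vee=\operatorname{RHom}_E(P_i,E)$, define
$$V=\operatorname{cone}\big((\mathrm{ev}\otimes1,\,-1\otimes\tau)\colon P_2^\vee\otimes\mathcal K\otimes S\to(P_1^\vee\otimes S)\oplus(P_2^\vee\otimes S[1])\big).$$
We have $P_i\otimes_EP_j^\vee=\operatorname{RHom}(P_j,P_i)$. So $-\otimes^{\mathbf L}_EV$ sends $P_1,P_2$ to $S,S[1]$. After adjusting the signs of the $\xi_i$, it sends $\xi_0,\xi_1,\xi_2$ to $1,\eta_1,\eta_2$.

Let $\xi\colon W\otimes P_1\to W[1]^2\otimes P_2[-1]$ be induced by $(\xi_1,\xi_2)$, and put
$$U=\operatorname{fib}\big(\rho c\otimes\xi_0-w\xi\colon W\otimes P_1\to W_2\otimes P_2[-1]\big).$$
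Then $U\otimes^{\mathbf L}_EV\cong M_0$. ∎

### 5.5. The algebras

By Lemma 5.2 write $V[s]\cong X'\otimes^{\mathbf L}_{E'}X''$. Choose a large integer $a$. Truncating projective bimodule resolutions gives bimodules $\overline U$ and $N$, and morphisms
$$U\to\overline U[a],\qquad N_0\to N[a-s-3], \tag{5.1}$$
whose fibres are perfect complexes of bimodules. As $a$ is large, $\overline U$ is projective over $E$. Put
$$\mathbf U=\overline U\otimes_E\mathbf X^\flat,\qquad\mathbf V=\mathbf X\otimes_EX'.$$
These are configurations of left $A$-modules and of right $E'$-modules, and $\kappa(\mathbf U,\mathbf V)\cong\overline U\otimes_EX'$.

Let $H$ be the path algebra of four arrows $p_i\colon s_i\to e$, and $H'$ that of four arrows $q_i\colon f\to t_i$. Then $\mathbf U$ is an $A$-$H$-bimodule and $\mathbf V$ is an $H'$-$E'$-bimodule. Define
$$\Gamma=(A\times H\times H'\times E'\times\Xi)\ltimes(\mathbf U\oplus N\oplus\mathbf V\oplus X'').$$
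This algebra is elementary, and it has a presentation in which the $p_i$ and $q_i$ are arrows. Let $\Lambda$ be obtained by adjoining an arrow $\alpha\colon e\to f$ and the four relations $p_i\alpha q_i$. Since $f\Gamma e=0$, this is a bound quiver algebra, and $\Lambda/\langle\alpha\rangle=\Gamma$. The next two propositions prove part (3) of the Main Theorem.

**Proposition 5.8.** *The algebra $\Gamma$ has finite finitistic dimension.*

*Proof.* Apply Lemma 5.1 to the resolution of a $\Gamma$-module of finite projective dimension. Write $C=(C_A,C_H,C_{H'},C_{E'},C_\Xi)$. All bounds below are independent of the module.

The fibre of $\gamma$ has homology only in degree $0$. So $C_A$ resolves an $A$-module $Y$. Also $\operatorname{pd}C_{H'}$ and $\operatorname{pd}C_{E'}$ are bounded, because $H'$ and $E'$ have finite global dimension. Hence, for $j$ beyond a fixed bound,
$$H_j(C_\Xi)\cong H_{j-1}(Y\otimes^{\mathbf L}_AN).$$
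By (5.1) and Lemma 5.6(1), this is $S'$ tensored with the homology of $Y\otimes^{\mathbf L}_AW$ in degree $j$ plus a constant.

The top homology of a minimal perfect $\Xi$-complex contains the socle of its top term, and therefore contains $S$. So $\operatorname{pd}C_\Xi$ is bounded. It follows that $\sup(Y\otimes^{\mathbf L}_AW)$ is bounded. By Proposition 5.5(a), the same holds for $Y\otimes^{\mathbf L}_AA/\operatorname{rad}A$. Thus $\operatorname{pd}C_A$ is bounded, and then so is $\operatorname{pd}C_H$. ∎

**Proposition 5.9.** *The algebra $\Lambda$ has infinite finitistic dimension.*

*Proof.* Let $\Delta$, $\Lambda_1$ and $\Lambda_2$ be the corner algebras of $\Lambda$ on the vertices of $H\times H'$, of $A\times H\times H'$ and of $E'\times\Xi$, respectively. The quiver of $\Delta$ is acyclic, so $\Delta$ has finite global dimension. We have $\Lambda=(\Lambda_1\times\Lambda_2)\ltimes X$ for a $\Lambda_1$-$\Lambda_2$-bimodule $X$. The relevant pieces of $\Lambda$ are
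$$1_A\Lambda1_\Delta=\mathbf U\otimes_H\Delta,\qquad1_\Delta X=\Delta\otimes_{H'}\mathbf V,\qquad1_AX=N\oplus(\mathbf U\otimes_H\Delta\otimes_{H'}\mathbf V).$$

The $H$-$H'$-bimodule $1_H\Delta1_{H'}$ has the projective resolution
$$0\to\textstyle\bigoplus_iHs_i\otimes t_iH'\to He\otimes fH'\to1_H\Delta1_{H'}\to0 .$$
The maps $\mathbf U^i\to\mathbf U^0$ and $\mathbf V^i\to\mathbf V^0$ are injective. So the resolution shows that $\mathbf U\otimes_H\Delta$ and $\Delta\otimes_{H'}\mathbf V$ equal the corresponding derived tensor products. It also shows that their derived tensor product over $\Delta$ is the two-term complex $\bigoplus\mathbf U^i\otimes\mathbf V^i\to\mathbf U^0\otimes\mathbf V^0$.

Now use the exact sequence $0\to\mathbf U\otimes_H\Delta\to1_A\Lambda_1\to A\to0$. It gives
$$A\otimes^{\mathbf L}_{\Lambda_1}X\cong N\oplus\kappa(\mathbf U,\mathbf V)[2].$$
It also shows that $Y_n$ has finite projective dimension over $\Lambda_1$. This dimension is at least $\operatorname{pd}_AY_n\geq n-1$. Over $\Lambda_2$ we obtain
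$$Y_n\otimes^{\mathbf L}_{\Lambda_1}X\cong(Y_n\otimes^{\mathbf L}_AN)\oplus Q_n,\qquad Q_n=Y_n\otimes^{\mathbf L}_A\overline U\otimes_EX'[2].$$

Since $E'$ has finite global dimension, the canonical morphism $Q_n\to Q_n\otimes^{\mathbf L}_{E'}X''[1]$ has perfect fibre over $\Lambda_2$. So there is a morphism with perfect fibre
$$Y_n\otimes^{\mathbf L}_{\Lambda_1}X\longrightarrow Y_n\otimes^{\mathbf L}_A\big(N\oplus\overline U\otimes_EV[s+3]\big). \tag{5.2}$$

By (5.1) and Lemma 5.7, the target of (5.2) receives a morphism from $Y_n\otimes^{\mathbf L}_A(N_0\oplus M_0)[s+3-a]$. The $\sup$ of its cone is bounded independently of $n$. By Lemma 5.6(2), the target therefore receives a morphism from a perfect $\Xi$-complex, whose cone has $\sup\le b'$ for a fixed $b'\geq0$.

Projective $\Xi$-modules are projective over $\Lambda_2$. Pulling back along (5.2) gives a perfect $\Lambda_2$-complex $C_n'$ and a morphism $C_n'\to Y_n\otimes^{\mathbf L}_{\Lambda_1}X$ with the same cone. Apply Lemma 5.1 to $Y_n\oplus C'_n[1]$ and the shift of this morphism. We obtain a perfect $\Lambda$-complex with $\sup\le b'$ and $\operatorname{pd}\ge n-1$. By (2.1), $\operatorname{fin.dim}\Lambda=\infty$. ∎

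## 6. Examples

**Example 6.1** (the bound for one relation is optimal). For $d\ge1$ take the linear quiver on the vertices $0,\dots,2d+1$, with consecutive arrows $a_1,\dots,a_d,\alpha,b_1,\dots,b_d$. Impose the relations $a_ia_{i+1}$, $b_ib_{i+1}$ and $a_d\alpha b_1$.

Then $\Gamma$ is a product of two algebras of global dimension $d$. Over $\Lambda$ we have $\Omega^{d-1}S_0=S_{d-1}$ and $\Omega^2S_{d-1}=S_{d+2}$, while $\operatorname{pd}S_{d+2}=d-1$. Hence $\operatorname{pd}S_0=2d$. In particular, the bound $d+2$ of [EGPS] fails without strictness for every $d\geq3$.

For $d=0$ take a loop $p$ at a vertex $1$ and an arrow $\alpha\colon1\to2$, with $p^2=0=p\alpha$. Then $\Gamma$ is self-injective. The cokernel of the inclusion $e_2\Lambda\to e_1\Lambda$ has projective dimension $1$.

**Example 6.2** (the converse fails, already for one relation). Let $A$ be as in Proposition 5.5. Adjoin vertices $s,e,f$, an arrow $x_j\colon j\to s$ for each vertex $j$ of $A$, arrows $p\colon s\to e$ and $\alpha\colon e\to f$, and a loop $q$ at $f$. Impose the further relations
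$$(\operatorname{rad}A)\,x_j=0,\qquad x_jp=0,\qquad q^2=0,\qquad p\alpha q=0 .$$
The modules $Y_n$ have finite, unbounded projective dimensions over $\Gamma$, so $\operatorname{fin.dim}\Gamma=\infty$.

Let $Y$ be a $\Lambda$-module of finite projective dimension. The proof of Proposition 2.1(1) does not use $d<\infty$, and $q\Gamma$ has infinite projective dimension. So $Z''=0$ in the decomposition of Subsection 4.1, and therefore $\operatorname{Tor}^\Lambda_j(Y,\Lambda p)=0$ for $j>0$.

Here $\Lambda p$ is the simple left module at $s$, and its syzygy is the sum of the simple left $A$-modules. Hence the minimal resolution of $\Omega Y$ involves only $e\Lambda$ and $f\Lambda$. It is thus a resolution over the corner algebra on $\{e,f\}$. That algebra is monomial, so it has finite finitistic dimension [GKK]. Therefore $\operatorname{fin.dim}\Lambda<\infty$, and the converse implication, which holds in the strict case by [Gi], does not extend.
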